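\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{situation}[definition]{Situation}
\newtheorem{lemma}[definition]{Lemma}

\def\bK{\mathbb{K}}
\def\bP{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sum}{sum}

\title{Brill-Noether existence with secants via an elliptic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cela and Lian determined when a general curve has a non-degenerate, unobstructed map of given degree to the blow-up of $\bP^r$ along a linear space. We give a short proof of their theorem, in every characteristic. The zero divisors of the homogeneous coordinates of the map are written down on a chain of elliptic curves, and are then lifted to a smoothing. The proof has no induction on the genus and no exceptional families, and it uses no theorem of Brill-Noether theory.
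\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $C$ be a general curve of genus $g$ over an algebraically closed field $\bK$ of any characteristic. By classical Brill-Noether theory \cite{kempf,kl,gh}, there is a map $C\to\bP^r$ of degree $d$ whose image spans $\bP^r$ exactly when
\[
\rho(g,r,d):=g-(r+1)(g-d+r)\ge0.
\]
One may ask in addition that some linear space $\bP^s\subset\bP^r$ be $k$-secant to the curve. This is a question about maps to $X=\Bl_{\bP^s}\bP^r$. Write $E\subset X$ for the exceptional divisor. The following terminology is that of \cite{cl}.

\begin{definition}
Let $f\colon C\to X$ be a map from a smooth curve, with $f(C)\not\subset E$. Its \emph{degree} is the pair $(d,k)$ of degrees of the pullbacks of $\cO_{\bP^r}(1)$ and $\cO_X(E)$. The map is \emph{non-degenerate} if the image of $C$ spans $\bP^r$; the projection of $C$ from $\bP^s$ then spans $\bP^{r-s-1}$. A non-degenerate map with $H^1(C,f^*T_X)=0$ is called \emph{nice}.
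\end{definition}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{cl}.

\begin{theorem}[Cela-Lian]\label{thm:main}
Let $g,d,k,r,s$ be non-negative integers with $s\le r-2$. A general curve of genus $g$ has a nice map to $\Bl_{\bP^s}\bP^r$ of degree $(d,k)$ if and only if
\begin{enumerate}
\item[(1)] $\rho:=\rho(g,r,d)\ge0$,
\item[(2)] $\rho_\bullet:=\rho(g,r,d)+(r-s)(s+1)-(r-s-1)k\ge0$, and
\item[(3)] $\rho':=\rho(g,r-s-1,d-k)\ge0$.
\end{enumerate}
\end{theorem}

Farkas \cite{farkas} found these conditions, and constructed linear series with the required secant under further numerical hypotheses. Cela and Lian obtain the full statement by attaching rational curves of three kinds to a nice map. This reduces the problem to genus $0$ and four exceptional families. They treat those families by Serre duality, the Gieseker-Petri theorem, and Farkas's dimension theorem. In positive characteristic, the last input is replaced by Hurwitz-Brill-Noether theory and a study of limit linear series.

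We use one construction for all $(g,d,k;r,s)$. Put $a=r-s$ and $b=s+1$. Up to scaling its coordinates, a non-degenerate map to $X$ is determined by their zero divisors $D,A_1,\dots,A_a,B_1,\dots,B_b$, which satisfy $D+A_i\sim B_j$. We write down such divisors on a chain of $g$ elliptic curves with two rational tails, in such a way that each divisor has at most one point on each elliptic component. Every elliptic component contributes two parameters, one for each generator of the Picard group of $X$, and every divisor missing that component imposes one condition on them. These conditions will visibly be independent. This single fact shows both that the divisors lift to a smoothing and that $H^1(C,f^*T_X)=0$. Non-degeneracy is read off from orders of vanishing.

\begin{example}\label{eg:intro}
Take $(g,d,k;r,s)=(8,10,5;3,1)$, the example in the introduction of \cite{cl}. Let $Y_1,\dots,Y_8$ be copies of an elliptic curve with a point $u$ of large order. Form a chain $Y_0\cup\dots\cup Y_9$ with rational ends, in which $Y_t$ meets $Y_{t-1}$ at $u$ and $Y_{t+1}$ at $0$, for $1\le t\le8$. Our divisors are listed below. An entry $q$ under $Y_t$ stands for the point $qu\in Y_t$, and a dot stands for no point. On the tails, only the degree is recorded.
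\[
\begin{array}{c|c|rrrrrrrr|c}
 &\deg_{Y_0}&Y_1&Y_2&Y_3&Y_4&Y_5&Y_6&Y_7&Y_8&\deg_{Y_9}\\\hline
D  &0&\cdot&\cdot&3&4&\cdot&2&2&2&0\\
A_1&0&\cdot&\cdot&\cdot&\cdot&5&4&3&2&1\\
A_2&1&-1&-2&-3&-4&\cdot&\cdot&\cdot&\cdot&0\\
B_1&1&-1&-2&\cdot&2&3&4&4&4&2\\
B_2&2&-2&-3&-1&\cdot&2&3&3&3&1
\end{array}
\]
No column has more than two dots. After smoothing, $D+A_1$, $B_1$, $B_2$, $D+A_2$ become the coordinate plane sections of a space curve of genus $8$ and degree $10$, and $D$ is cut out by a $5$-secant line.
\end{example}

In \S\ref{sec:prelim}, we describe maps to $X$ in coordinates and prove that (1)-(3) are necessary. We construct the divisors in \S\ref{sec:chain} and lift them in \S\ref{sec:smoothing}. Apart from basic cohomology and deformation theory, we use only the irreducibility of $\cM_g$, the existence of regular smoothings of nodal curves, and Grothendieck's existence theorem.

\subsection{Attribution}

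Chains of elliptic curves entered Brill-Noether theory with Welters \cite{welters}; see also \cite{osserman}. For $k=0$, our divisors are the elliptic counterparts of the divisors attached to a Young tableau on a chain of loops \cite{cdpr,cjp}. The two settings are compared in \cite{lt}. The closest precedent for our strategy is \cite[\S4]{jr}, where Jensen and Ranganathan reprove classical Brill-Noether existence by viewing such divisors as a non-superabundant tropical map, and lifting it by logarithmic deformation theory as in \cite{cfpu}. Condition (Un) below is the analog of non-superabundance. Lemma \ref{lem:independent} is an instance of the tropical independence method of Jensen and Payne \cite{jp}.

Secant planes were studied on elliptic chains by Cotterill, He, and Zhang \cite{chz}, who count inclusions of limit linear series and prove a smoothing theorem when $\rho=\rho_\bullet=0$. The formulation in terms of $X$ and the reduction to one curve (Lemma \ref{lem:one_curve}) are taken from \cite{cl}. The new ingredient here is the configuration of \S\ref{sec:chain}, which exists whenever (1)-(3) hold.

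\section{Preliminaries}\label{sec:prelim}

Throughout, $a=r-s\ge2$ and $b=s+1\ge1$, so that $a+b=r+1$. Set
\[
\gamma=g-d+r,\qquad \gamma'=g-(d-k)+(a-1)=\gamma+k-b.
\]
In this notation,
\begin{equation}\label{eq:rhos}
\rho=g-(a+b)\gamma,\qquad \rho_\bullet=g+k-a\gamma'-b\gamma,\qquad \rho'=g-a\gamma'.
\end{equation}

\subsection{Maps to the blow-up}\label{sec:maps}

We recall the homogeneous coordinates on $X$, cf. \cite{cox}. Let $U$ be the set of $(\delta,\alpha,\beta)\in\mathbb{A}^1\times\mathbb{A}^a\times\mathbb{A}^b$ with $\alpha\ne0$ and $(\delta,\beta)\ne0$. The map
\[
U\to X\subset\bP^r\times\bP^{a-1},\qquad(\delta,\alpha,\beta)\mapsto([\delta\alpha:\beta],[\alpha])
\]
is a torsor under $\mathbb{G}_m^2$, acting by $(x,y)\cdot(\delta,\alpha,\beta)=(y\delta,xy^{-1}\alpha,x\beta)$. Hence a map $f\colon C\to X$ of degree $(d,k)$ is given by line bundles $\cL,\cP$ of degrees $d,k$ and sections
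\[
0\neq\delta\in H^0(\cP),\qquad\alpha_1,\dots,\alpha_a\in H^0(\cL\otimes\cP^\vee),\qquad\beta_1,\dots,\beta_b\in H^0(\cL),
\]
such that neither $\alpha_1,\dots,\alpha_a$ nor $\delta,\beta_1,\dots,\beta_b$ have a common zero. The map is non-degenerate exactly when the $r+1$ sections $\delta\alpha_i,\beta_j$ are linearly independent.

The tangent sequence of the torsor gives the Euler sequence
\[
0\to\cO_C^{\oplus2}\to\cP\oplus(\cL\otimes\cP^\vee)^{\oplus a}\oplus\cL^{\oplus b}\to f^*T_X\to0.
\]
Therefore, $H^1(C,f^*T_X)$ is the cokernel of
\begin{equation}\label{eq:theta}
\begin{aligned}
\Theta\colon H^1(\cO_C)^{\oplus2}&\to H^1(\cP)\oplus H^1(\cL\otimes\cP^\vee)^{\oplus a}\oplus H^1(\cL)^{\oplus b},\\
(\lambda,\mu)&\mapsto\bigl(\mu\delta,\ ((\lambda-\mu)\alpha_i)_i,\ (\lambda\beta_j)_j\bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:one_curve}
If some smooth curve of genus $g$ over an algebraically closed extension of $\bK$ has a nice map of degree $(d,k)$, then so does a general curve of genus $g$ over $\bK$.
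\end{lemma}

\begin{proof}
Nice maps of degree $(d,k)$ form an open substack of the stack of maps from smooth curves of genus $g$ to $X$. This substack is smooth over the stack $\cM_g$, because the obstruction space $H^1(C,f^*T_X)$ vanishes. Its image is thus open and non-empty, and $\cM_g$ is irreducible \cite{dm}.
\end{proof}

\subsection{Necessity}

\begin{proposition}\label{prop:necessity}
If a smooth curve of genus $g$ has a nice map of degree $(d,k)$, then (1)-(3) hold.
\end{proposition}

\begin{proof}
Non-degeneracy and Riemann-Roch give $h^1(\cP)\ge g-k$, $h^1(\cL\otimes\cP^\vee)\ge\gamma'$, and $h^1(\cL)\ge\gamma$. As $\Theta$ is surjective, we get $2g\ge(g-k)+a\gamma'+b\gamma$, which is (2). The middle component of $\Theta$ depends only on $\lambda-\mu$, so $g\ge a\gamma'$, which is (3).

Finally, if $\Theta(\lambda,\mu)=(0,(x_i),(y_j))$, then $\lambda\delta\alpha_i=\delta x_i$ and $\lambda\beta_j=y_j$. Multiplication by $\delta$ maps $H^1(\cL\otimes\cP^\vee)$ onto $H^1(\cL)$. Hence $\lambda\mapsto((\lambda\delta\alpha_i),(\lambda\beta_j))$ maps $H^1(\cO_C)$ onto $H^1(\cL)^{\oplus(a+b)}$, which gives (1).
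\end{proof}

\section{Divisors on a chain}\label{sec:chain}

From now on, we assume (1)-(3).

\subsection{Desiderata}

\begin{situation}\label{sit:chain}
Let $Y$ be an elliptic curve over $\bK$, and let $u\in Y$ be a non-zero point. Let $C_0=Y_0\cup\dots\cup Y_{g+1}$ be a nodal chain, with nodes $p_\tau=Y_\tau\cap Y_{\tau+1}$ for $0\le\tau\le g$. The components $Y_0$ and $Y_{g+1}$ are copies of $\bP^1$. For $1\le t\le g$, the pointed curve $(Y_t,p_{t-1},p_t)$ is a copy of $(Y,u,0)$.

Given divisors $F_0,\dots,F_r$ on the smooth locus of $C_0$, we define their \emph{levels}
\[
n_w(\tau)=\deg\bigl(F_w|_{Y_0\cup\dots\cup Y_\tau}\bigr)-\tau,\qquad 0\le\tau\le g.
\]
For $1\le t\le g$, we write $\Sum_t(F_w)\in Y$ for the sum, in the group law, of the points of $F_w|_{Y_t}$.
\end{situation}

The goal of this section is the following statement. Its four conditions will yield, in order, linear equivalence, unobstructedness, base-point-freeness, and non-degeneracy.

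\begin{proposition}\label{prop:divisors}
For a suitable $u$, there are effective divisors $D$, $A_1,\dots,A_a$, $B_1,\dots,B_b$ on the smooth locus of $C_0$, with $\deg D=k$, $\deg A_i=d-k$, $\deg B_j=d$, and an ordering $F_0,\dots,F_r$ of the divisors $D+A_i$ and $B_j$, with the following properties.
\begin{enumerate}
\item[(Eq)] For $1\le t\le g$, the point $\Sum_t(F_w)+n_w(t-1)u\in Y$ is independent of $w$.
\item[(Un)] Each elliptic component is missed by at most one $A_i$ and at most one $B_j$. If it is missed by one of each, then it meets $D$.
\item[(BPF)] $A_1\cap\dots\cap A_a=\emptyset$ and $D\cap B_1\cap\dots\cap B_b=\emptyset$.
\item[(ND)] Either $n_w(0)=w$ for all $w$, or there are integers $0=t_0<t_1<\dots<t_{r+1}\le g$ such that:
\begin{itemize}
\item if $t_w\le\tau<t_{w+1}$, then $n_v(\tau)\le n_w(\tau)$ for $v<w$, and $n_v(\tau)\ge n_w(\tau)$ for $v>w$;
\item $n_{w-1}(t_w)<n_w(t_w)$ for $1\le w\le r$.
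\end{itemize}
\end{enumerate}
\end{proposition}

We first choose the degree of every divisor on every component. Condition (Eq) then tells us where to put the points. A comparison of levels shows that none of them is a node.

\subsection{Degrees}\label{sec:degrees}

Set
\[
c=\max(\gamma,0),\qquad e=\max(\gamma'-c,0),\qquad
m=\begin{cases}\min(b,(a-1)e)&\text{if }c>0,\\0&\text{if }c=0.\end{cases}
\]
In the main case, where $c,e>0$, we have $c=\gamma$ and $e=k-b$. The hypotheses (1)-(3) are used only in the next lemma.

\begin{lemma}\label{lem:numerics}
We have
\[
\text{(i) }\ (a+b)c+(a-1)e-m\le g,\qquad\text{(ii) }\ a(c+e)\le g,\qquad\text{(iii) }\ m+e\le k.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rhos}, we have $(a+b)c\le g$ and $a\gamma'\le g$. Since $c+e=\max(c,\gamma')$, this gives (ii). It also gives (i) when $e=0$, in which case $m=0$ and (iii) is trivial. If $e>0=c$, then (i) follows from (ii), and $m+e=\gamma+k-b\le k$. If $c,e>0$, then $m+e\le b+e=k$, and (i) reads $\rho\ge0$ if $m=(a-1)e$, and $\rho_\bullet\ge0$ if $m=b$.
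\end{proof}

Write $m=m_1+\dots+m_{a-1}$ with $0\le m_i\le e$, making $m_{a-1}$ as large as possible, then $m_{a-2}$, and so on. Put $m_a=e$. Thus,
\begin{equation}\label{eq:greedy}
m_j>0\ \text{ and }\ j<i\quad\Longrightarrow\quad m_i=e.
\end{equation}
For $1\le i\le a$, let
\[
z_i=(i-1)+m_1+\dots+m_{i-1},
\]
so that $0=z_1<\dots<z_a=a-1+m\le r$. We say that the indices $z_i$ have \emph{type A}, and that the other $b$ elements of $\{0,\dots,r\}$ have \emph{type B}. We will take $F_{z_i}=D+A_i$, and the $F_w$ of type B will be $B_1,\dots,B_b$.

Starting from $1$, lay out consecutive intervals of integers $K_0,\dots,K_r$, called \emph{blocks}, of sizes
\[
|K_{z_i}|=c+e-m_i,\qquad |K_w|=c\quad\text{for $w$ of type B}.
\]
Write $K_w=\{t_w+1,\dots,t_{w+1}\}$, with $t_0=0$. Lemma \ref{lem:numerics}(i) says that $t_{r+1}\le g$. If $c>0$, then no block is empty. Next, define sets $S_i$ of size $m_i$ as follows.
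\begin{itemize}
\item For $i<a$, let $S_i$ consist of the $m_i$ integers immediately after $K_{z_i}$. As $m_i>0$ forces $c>0$, the set $S_i$ lies in the union of the $m_i$ blocks between $K_{z_i}$ and $K_{z_{i+1}}$.
\item Let $S_a$ consist of the $e$ largest elements of $\{1,\dots,g\}\setminus K_{z_a}$. These exist by Lemma \ref{lem:numerics}(ii).
\end{itemize}
Put $S=S_1\cup\dots\cup S_a$ and $I_i=K_{z_i}\sqcup S_i$, so that $|I_i|=c+e$. In Example \ref{eg:intro}, the blocks are $\{1,2\},\{3\},\{4\},\{5\}$, of types A, B, B, A, and we have $S_1=\{3,4\}$ and $S_2=\{6,7,8\}$.

\begin{lemma}\label{lem:order}
If $i<j$, then every element of $I_i$ is less than every element of $I_j$. In particular, $|S|=m+e$, and $S$ meets no block of type A.
\end{lemma}

\begin{proof}
For $i<a$, the set $I_i$ is the interval from $t_{z_i}+1$ to $t_{z_i}+c+e$, and
\[
t_{z_{i+1}}-t_{z_i}=c+e+(c-1)m_i\ge c+e.
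\]
It remains to show that $S_a$ lies after $I_{a-1}$. Since $|K_{z_a}|=c$, it is enough to prove that $t_{z_{a-1}}+2(c+e)\le g$. If $(c-1)m_i=0$ for all $i\le a-2$, then this is Lemma \ref{lem:numerics}(ii). Otherwise $c\ge2$, and $m_{a-1}=e$ by \eqref{eq:greedy}. The blocks from $K_{z_{a-1}}$ to $K_{z_a}$ then have total size $(e+2)c\ge2(c+e)$.
\end{proof}

We prescribe the following degrees.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
 &Y_0&Y_t\quad(1\le t\le g)&Y_{g+1}\\\hline
D&0&1\text{ if }t\in S,\text{ else }0&k-m-e\\
A_i&i-1&0\text{ if }t\in I_i,\text{ else }1&(a-i)+(c+e-\gamma')\\
F_w\text{ of type B}&w&0\text{ if }t\in K_w,\text{ else }1&(r-w)+(c-\gamma)
\end{array}
\]
All entries are non-negative, and the total degrees are $k$, $d-k$, and $d$. For $w$ of either type, $F_w$ has degree $0$ on $Y_t$ whenever $t\in K_w$.

\subsection{Levels}

For a set of integers $T$, write $T^{\le\tau}$ and $T^{>\tau}$ for the subsets of elements that are $\le\tau$ and $>\tau$. The degrees above give the levels
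\begin{equation}\label{eq:levels}
n_{z_i}(\tau)=i-1+|S^{\le\tau}|-|I_i^{\le\tau}|,\qquad n_w(\tau)=w-|K_w^{\le\tau}|\quad\text{for $w$ of type B}.
\end{equation}
Cancelling the contribution of $S_i$, we also have
\begin{equation}\label{eq:levelsA}
n_{z_i}(\tau)=i-1+\sum_{j\ne i}|S_j^{\le\tau}|-|K_{z_i}^{\le\tau}|.
\end{equation}

\begin{lemma}\label{lem:levels}
Let $v\ne w$ be elements of $\{0,\dots,r\}$.
\begin{enumerate}
\item[(a)] If $v<w$ have the same type, then $n_v(\tau)<n_w(\tau)$ for all $\tau$.
\item[(b)] Let $t\in K_w$ and $\tau\in\{t-1,t\}$. Then $n_v(\tau)\le n_w(\tau)$ if $v<w$, and $n_v(\tau)\ge n_w(\tau)$ if $v>w$. The inequality is strict unless $F_v$ has degree $2$ on $Y_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $I_i$ have equal sizes and occur in order, and the same is true of the blocks of type B. Part (a) thus follows from \eqref{eq:levels}. In (b), we may now assume that $v$ and $w$ have different types.

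\underline{Case 1}: $w=z_i$. By Lemma \ref{lem:order} and \eqref{eq:levelsA}, we have $n_w(\tau)=w-|K_w^{\le\tau}|$. If $v>w$, then $n_v(\tau)=v>n_w(\tau)$. If $v<w$, then $m_j>0$ for some $j<i$, because $v$ has type B. Hence $|K_w|=c$ by \eqref{eq:greedy}, and $n_v(\tau)=v-c<w-c\le n_w(\tau)$.

\underline{Case 2}: $w$ has type B. Then $c>0$, and $w-c\le n_w(\tau)\le w$. By (a), it suffices to treat the nearest index of type A on each side of $w$. If $w>z_a$, then $n_{z_a}(\tau)=z_a-c<w-c$, and we are done. Otherwise $z_i<w<z_{i+1}$ for some $i<a$. The sets $S_j$ with $j<i$ lie before $K_w$. Those with $j>i$ lie after $K_w$, except possibly for $S_a$ when $i+1=a$. So \eqref{eq:levelsA} gives
\begin{align*}
n_{z_{i+1}}(\tau)&=z_i+1+|S_i^{\le\tau}|,\\
n_{z_i}(\tau)&=z_i+|S_a^{\le\tau}|-(c+e-m_i)=z_{i+1}-1-c-|S_a^{>\tau}|.
\end{align*}
There are $\ell=w-z_i-1$ blocks between $K_{z_i}$ and $K_w$, and $\ell'=z_{i+1}-w-1$ blocks between $K_w$ and $K_{z_{i+1}}$. Both numbers are less than $m_i\le e$, and
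\[
n_{z_{i+1}}(\tau)-n_w(\tau)\ge|S_i^{\le\tau}|-\ell,\qquad n_w(\tau)-n_{z_i}(\tau)\ge|S_a^{>\tau}|-\ell'.
\]

If $t\notin S_i$, then $|S_i^{\le\tau}|=m_i>\ell$. If $t\in S_i$, then $F_{z_{i+1}}$ has degree $2$ on $Y_t$, and $S_i^{\le\tau}$ contains the $\ell$ blocks just mentioned, so $|S_i^{\le\tau}|\ge\ell$.

Likewise, if $t\notin S_a$, then $|S_a^{>\tau}|=e>\ell'$. If $t\in S_a$, then $F_{z_i}$ has degree $2$ on $Y_t$, and $S_a^{>\tau}$ contains the other $\ell'$ blocks, so $|S_a^{>\tau}|\ge\ell'$.
\end{proof}

\subsection{Construction}

\begin{proof}[Proof of Proposition \ref{prop:divisors}]
On $Y_0$ and $Y_{g+1}$, choose divisors of the prescribed degrees that are pairwise disjoint and avoid the nodes. Now fix $1\le t\le g$, abbreviate $n_v=n_v(t-1)$, and set
\[
\eta=\begin{cases}n_w&\text{if }t\in K_w,\\2+\max_vn_v&\text{if }t>t_{r+1},\end{cases}
\qquad
\xi=\begin{cases}n_{z_i}&\text{if }t\in S_i,\\\eta&\text{if }t\notin S.\end{cases}
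\]
Assign an integer to each of the $r+2$ divisors by
\[
q(D)=\eta-\xi,\qquad q(A_i)=\xi-n_{z_i},\qquad q(F_v)=\eta-n_v\quad\text{for $v$ of type B}.
\]
If a divisor $G$ is to have degree $0$ on $Y_t$, then $q(G)=0$, by the definitions of $\eta$ and $\xi$. If $G$ is to have degree $1$, we give it the point $q(G)u\in Y_t$.

These integers do not depend on $u$, and $Y$ has points of arbitrarily large order. We choose $u$ so that distinct integers among $0$, $1$, and the $q(G)$, for all $t$, give distinct multiples of $u$. To see that our points are not nodes, we must check that $q=q(G)\notin\{0,1\}$ whenever $G$ has degree $1$ on $Y_t$.
\begin{itemize}
\item Suppose that $t\in S_i$ and $G=A_j$, where $j\ne i$. Then $q$ and $q-1$ are the values of $n_{z_i}(\tau)-n_{z_j}(\tau)$ at $\tau=t-1$ and $\tau=t$. They are non-zero by Lemma \ref{lem:levels}(a).
\item In every other case, $G|_{Y_t}=F_v|_{Y_t}$ for some $v$ with $q=\eta-n_v$. (For $G=D$ and $t\in S_i$, take $v=z_i$.) If $t>t_{r+1}$, then $q\ge2$. If $t\in K_w$, then $q$ and $q-1$ are the values of $n_w(\tau)-n_v(\tau)$ at $\tau=t-1$ and $\tau=t$. They are non-zero by Lemma \ref{lem:levels}(b).
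\end{itemize}
We now verify the four properties.

(Eq). For $v$ of either type, $\Sum_t(F_v)=(\eta-n_v)u$.

(Un). The sets $I_i$ are disjoint, and so are the blocks. If $t$ lies in $I_i$ and in a block of type B, then $t\in S_i$.

(BPF). On each $Y_t$, we have $q(A_1)\ne q(A_2)$ by Lemma \ref{lem:levels}(a), so $A_1\cap A_2=\emptyset$. Suppose that $D$ meets $Y_t$, that is, $t\in S$. If $t$ lies in a block, then this block has type B, and some $B_j$ misses $Y_t$. Otherwise, $t\in S_a$ and $t>t_{r+1}$. For any $v$ of type B, we then have $\xi=z_a-c\ne v-c=n_v$, so $q(D)\ne q(F_v)$.

(ND). If $c=0$, then $m=0$ and $z_i=i-1$, so $n_w(0)=w$ for all $w$. If $c>0$, then the integers $t_w$ of \S\ref{sec:degrees} increase strictly, and the weak inequalities are Lemma \ref{lem:levels}(b) with $t=\tau+1$. If $w-1$ and $w$ have the same type, then $n_{w-1}(t_w)<n_w(t_w)$ by Lemma \ref{lem:levels}(a). If not, apply Lemma \ref{lem:levels}(b) with $\tau=t_w$, taking $t$ to be whichever of $t_w,t_w+1$ lies in a block of type A. The inequality is strict because a divisor of type B never has degree $2$ on $Y_t$.
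\end{proof}

\section{Smoothing}\label{sec:smoothing}

In this section, we fix divisors as in Proposition \ref{prop:divisors}, and lift them to a nice map.

\subsection{Setup}

Let $R=\bK[[\epsilon]]$. We use two standard facts. First, the nodal curve $C_0$ is the special fiber of a flat projective family $\cC\to\Spec R$ with regular total space and smooth generic fiber, cf. \cite[\S1]{dm}. Write $\cC_n\subset\cC$ for the subscheme $\epsilon^{n+1}=0$. Second, by Grothendieck's existence theorem \cite[5.1.4]{ega}, a compatible system of line bundles on the $\cC_n$ comes from a line bundle on $\cC$, and a compatible system of sections comes from a section.

Define the vertical divisors
\[
Z_w=\sum_{t=1}^{g+1}\bigl(n_w(0)+\dots+n_w(t-1)\bigr)Y_t.
\]
Since the fiber $\sum_tY_t$ is principal, $\cO_\cC(Z_w)$ restricts on $Y_t$ to $\cO\bigl(n_w(t)p_t-n_w(t-1)p_{t-1}\bigr)$, where the undefined term is omitted on each tail. Consider the line bundle
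\[
\cL_0=\cO_{C_0}(F_w)\otimes\cO_\cC(-Z_w)|_{C_0}.
\]
It has degree $0$ on $Y_0$ and degree $d-g$ on $Y_{g+1}$. On an elliptic component $Y_t$, it has degree $1$, and is the line bundle of the point $\Sum_t(F_w)+n_w(t-1)u$. A line bundle on a chain is determined by its restrictions to the components. By (Eq), the isomorphism class of $\cL_0$ therefore does not depend on $w$. Put $\cP_0=\cO_{C_0}(D)$.

Let $G$ range over the $r+2$ divisors $D,A_i,B_j$. Given line bundles $\cL,\cP$ on $\cC$ or on some $\cC_n$, set
\[
\cN_D=\cP,\qquad\cN_{A_i}=\cL\otimes\cP^\vee(Z_w)\ \text{ if }F_w=D+A_i,\qquad\cN_{B_j}=\cL(Z_w)\ \text{ if }F_w=B_j.
\]
For $(\cL,\cP)=(\cL_0,\cP_0)$, we have $\cN_G\cong\cO_{C_0}(G)$. Fix a section $1_G$ of this bundle with divisor $G$.

\subsection{Lifting}

\begin{lemma}\label{lem:theta0}
The following map is surjective:
\[
\Theta_0\colon H^1(\cO_{C_0})^{\oplus2}\to\bigoplus_GH^1(\cO_{C_0}(G)),\qquad(\lambda,\mu)\mapsto\bigl(\mu1_D,\ ((\lambda-\mu)1_{A_i})_i,\ (\lambda1_{B_j})_j\bigr).
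\]
\end{lemma}

\begin{proof}
We have $H^0(\omega_{C_0})=\bigoplus_{t=1}^gH^0(\omega_{Y_t})$, and a non-zero differential on an elliptic curve vanishes nowhere. So $H^0(\omega_{C_0}(-G))$ is the sum of the summands for which $G$ misses $Y_t$. Dually, multiplication by $1_G$ is the projection of $H^1(\cO_{C_0})=\bigoplus_tH^1(\cO_{Y_t})\cong\bK^g$ onto the coordinates $t$ for which $G$ misses $Y_t$.

Hence $\Theta_0$ is a direct sum of $g$ maps out of $\bK^2$. The $t$-th map has one coordinate for each divisor missing $Y_t$, namely $\mu_t$ for $D$, $\lambda_t-\mu_t$ for $A_i$, and $\lambda_t$ for $B_j$. By (Un), at most two of these three linear forms occur, and none occurs twice. Any two of them are independent.
\end{proof}

\begin{lemma}\label{lem:lift}
The bundles $\cL_0,\cP_0$ extend to line bundles $\cL,\cP$ on $\cC$ in such a way that every $1_G$ extends to a section $\sigma_G\in H^0(\cC,\cN_G)$.
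\end{lemma}

\begin{proof}
By the existence theorem, it suffices to extend such data from $\cC_n$ to $\cC_{n+1}$. Extend $\cL$ and $\cP$ arbitrarily, which is possible because $H^2(\cO_{C_0})=0$. Lift each $\sigma_G$ locally. On overlaps, the lifts differ by $\epsilon^{n+1}$ times a cocycle. Its class $o_G\in H^1(\cO_{C_0}(G))$ vanishes exactly when $\sigma_G$ extends.

Now multiply the transition functions of $\cL$ and $\cP$ by $1+\epsilon^{n+1}\lambda$ and $1+\epsilon^{n+1}\mu$, for cocycles $\lambda,\mu$ with values in $\cO_{C_0}$. This changes nothing on $\cC_n$, and it adds $\Theta_0(\lambda,\mu)$ to $(o_G)_G$. By Lemma \ref{lem:theta0}, we can make all of the $o_G$ vanish at once.
\end{proof}

\subsection{Non-degeneracy}

Let $f_w\in H^0(\cC,\cL(Z_w))$ be $\sigma_D\sigma_{A_i}$ if $F_w=D+A_i$, and $\sigma_{B_j}$ if $F_w=B_j$. Its restriction to $C_0$ has divisor $F_w$, and so vanishes at no node and on no component. Viewed as a rational section of $\cL$, it therefore satisfies
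\begin{equation}\label{eq:ord}
-\ord_{Y_t}(f_w)=n_w(0)+\dots+n_w(t-1).
\end{equation}

\begin{lemma}\label{lem:independent}
The sections $f_0,\dots,f_r$ of $\cL$ on the generic fiber are linearly independent over $\bK((\epsilon))$.
\end{lemma}

\begin{proof}
Suppose first that $n_w(0)=w$ for all $w$. Then $f_w$ restricts to a rational section of $\cL|_{Y_0}$ with a pole of order exactly $w$ at $p_0$. These restrictions are independent over $\bK$, so the $f_w$ are independent over $\bK((\epsilon))$.

Otherwise, let $t_0<\dots<t_{r+1}$ be as in (ND). Suppose that $\sum_{w\in\Omega}\kappa_wf_w=0$, where $\Omega\ne\emptyset$ and all $\kappa_w\in\bK((\epsilon))$ are non-zero. Define $\Phi\colon\{0,\dots,t_{r+1}\}\to\mathbb{Z}$ by $\Phi(0)=0$ and $\Phi(\tau+1)-\Phi(\tau)=n_v(\tau)$ for $t_v\le\tau<t_{v+1}$. For $w\in\Omega$, set
\[
\psi_w(t)=-\ord_{Y_t}(\kappa_wf_w)-\Phi(t).
\]
By \eqref{eq:ord}, we have $\psi_w(\tau+1)-\psi_w(\tau)=n_w(\tau)-n_v(\tau)$ for $t_v\le\tau<t_{v+1}$. By (ND), the function $\psi_w$ is non-decreasing up to $t_{w+1}$ and non-increasing from there on, and it drops strictly at the first step after $t_{w+1}$ if $w<r$. So $M_w:=\psi_w(t_{w+1})$ is its maximum, and $\psi_w(t)<M_w$ for $t>t_{w+1}$.

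Among the $w\in\Omega$ with $M_w$ maximal, choose the largest, and put $t=t_{w+1}$. For $v\in\Omega$, we have
\[
\psi_v(t)<M_v\le M_w\quad\text{if }v<w,\qquad\psi_v(t)\le M_v<M_w\quad\text{if }v>w.
\]
Thus $\kappa_wf_w$ has strictly smaller order along $Y_t$ than every other term of the relation, which is impossible.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Proposition \ref{prop:necessity}. Conversely, assume (1)-(3), and let $C$ be the geometric generic fiber of $\cC$, a smooth curve of genus $g$. The vertical twists $Z_w$ are trivial on $C$. Hence Lemma \ref{lem:lift} gives line bundles $\cL,\cP$ on $C$ of degrees $d,k$, and sections $\delta=\sigma_D$, $\alpha_i=\sigma_{A_i}$, $\beta_j=\sigma_{B_j}$ of $\cP$, $\cL\otimes\cP^\vee$, $\cL$, respectively.

The common zero locus of the $\sigma_{A_i}$ is closed in $\cC$, and misses $C_0$ by (BPF). As $\cC$ is proper over $R$, this locus is empty. The same holds for the common zero locus of $\sigma_D$ and the $\sigma_{B_j}$. By \S\ref{sec:maps}, we obtain a map $f\colon C\to X$ of degree $(d,k)$. It is non-degenerate by Lemma \ref{lem:independent}.

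Finally, formula \eqref{eq:theta} defines a map of finitely generated $R$-modules
\[
H^1(\cC,\cO_\cC)^{\oplus2}\to\bigoplus_GH^1(\cC,\cN_G).
\]
On a family of curves, $H^1$ of a line bundle commutes with base change. So this map specializes to $\Theta_0$ on $C_0$ and to $\Theta$ on $C$. It is surjective by Lemma \ref{lem:theta0} and Nakayama's lemma. Hence $H^1(C,f^*T_X)=0$, so $f$ is nice, and Lemma \ref{lem:one_curve} finishes the proof.
\end{proof}

\end{document}
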